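\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}

\title{Counting Function Fields of Any Degree with Class Number Indivisible by a Given Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daub, Lang, Merling, Pacelli, Pitiwan, and Rosen found infinitely many function fields of degree $m$ over $\F_q(T)$ with class number prime to $\ell$, provided that $\ell$ and $q$ are odd and that $q$ is large and satisfies two congruences. We remove all of these hypotheses and make the result quantitative. For every $q$, every $m>1$, and every prime $\ell$, the number of such fields of genus at most $g$ is $\gg q^{g/(r-1)}/g$, where $r$ is the least prime factor of $m$. The implied constant does not depend on $\ell$. The main tool is a class number relation of Kronecker--Hurwitz type in arbitrary degree. For every $q$ and $m$ we also exhibit fields whose class numbers avoid any given finite set of odd primes.
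\end{abstract}

\section{Introduction}

One way to find a class number that is prime to $\ell$ is to evaluate a sum of class numbers and observe that $\ell$ does not divide it. Hartung~\cite{Ha} used Kronecker's class number relation in this way to produce infinitely many imaginary quadratic number fields with class number prime to $3$. For each prime $\ell>3$, Kohnen and Ono~\cite{KO} obtained $\gg\sqrt X/\log X$ imaginary quadratic fields of absolute discriminant at most $X$ and class number prime to $\ell$.

Over $\F_q(T)$, quadratic extensions were studied for $\ell=3$ by Datskovsky and Wright~\cite{DW} and Ichimura~\cite{Ich}, and for other primes by Byeon~\cite{By} and Lee and Lee~\cite{LeeLee}. Pacelli and Rosen~\cite{PR} treated $\ell=3$ in degrees prime to $3$. For a general degree $m$ and an odd prime $\ell$, Daub, Lang, Merling, Pacelli, Pitiwan, and Rosen~\cite{DLMPPR} constructed infinitely many fields $K$ of degree $m$ over $\F_q(T)$ with $\ell\nmid h_K$. They require $q$ to be odd and sufficiently large, with $q\equiv-1\pmod\ell$ and $q\equiv1$ modulo every prime factor of $m$ other than $\ell$. The genera in their towers grow geometrically. Yoo and Lee~\cite{YL} later determined which Kummer extensions of degree $\ell$ have class number prime to $\ell$.

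When $q$ is large in terms of $\ell$, topological methods are available. Ellenberg, Venkatesh, and Westerland~\cite{EVW} proved that for such $q$, with $\ell$ and $q$ odd and $\ell\nmid q(q-1)$, a positive proportion of imaginary quadratic extensions have class number prime to $\ell$. For other Galois groups, see Landesman and Levy~\cite{LaLe} and Kim~\cite{Kim}. Where results of this kind apply, they give more fields than we do. For a fixed $q$, however, they cover only finitely many $\ell$.

Let $q$ be a power of any prime $p$. By a \emph{function field of degree $m$} over $\F_q(T)$ we mean a separable extension $K$ of degree $m$ with constant field $\F_q$. We write $g_K$ for its genus and $h_K$ for the number of its divisor classes of degree zero. We prove the following.

\begin{thm}\label{t:main}
Let $m>1$, and let $r$ be the least prime factor of $m$. There are constants $c>0$ and $g_0$, depending only on $q$ and $m$, with the following property. For every prime $\ell$ and every $g\ge g_0$, there are at least
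\[ c\,\frac{q^{g/(r-1)}}{g} \]
non-isomorphic function fields $K$ of degree $m$ over $\F_q(T)$ with $g_K\le g$ and $\ell\nmid h_K$.
\end{thm}

In particular, the conclusion of \cite[Theorem 1.1]{DLMPPR} holds for all $q$, $m$, and $\ell$, including $\ell=2$ and $\ell=p$. In terms of the bound $X=q^{2g-2+2m}$ on the norm of the discriminant, our count is $\gg X^{1/(2r-2)}/\log X$. For even $m$ this has the same shape as the bound of Kohnen and Ono.

The second theorem allows us to avoid several primes at once. It gives fewer fields, but they are explicit. The evaluation of their zeta functions is classical in nature, and goes back to Weil~\cite{We} and Tate and Shafarevich~\cite{TS}. What matters here is the choice of the exponent $s$.

\begin{thm}\label{t:explicit}
Let $m>1$, let $e\ge m$ be a power of $2$, and let $s$ be the odd part of $q^e+1$.
\begin{enumerate}
\item[(i)] The equation $y^{m-1}(1-y)=T^s$ defines a function field $K$ of degree $m$ over $\F_q(T)$ with
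\[ g_K=\frac{s-1}2,\qquad h_K=(q^e+1)^{(s-1)/2e}. \]
\item[(ii)] Let $p$ be odd, and let $\beta\in\F_q$ have trace $1$ over $\F_p$. The equation $y^p-y=T^s+\beta$ defines a function field $K$ of degree $p$ over $\F_q(T)$ with
\[ g_K=\frac{(p-1)(s-1)}2,\qquad h_K=\left(\frac{q^{pe}+1}{q^e+1}\right)^{(s-1)/2e}. \]
\end{enumerate}
\end{thm}

\begin{cor}\label{c:N}
Let $m>1$ and $N\ge1$. If $p\nmid 2m$, assume that $N$ is odd. Then infinitely many function fields $K$ of degree $m$ over $\F_q(T)$ satisfy $(h_K,N)=1$.
\end{cor}

\begin{cor}\label{c:Sm}
If $p\nmid m(m-1)$, the fields in Corollary~\ref{c:N} can be chosen so that their Galois closures have group $S_m$.
\end{cor}

Two questions remain. We do not obtain a positive proportion in Theorem~\ref{t:main}, as the Cohen--Lenstra heuristics predict for most $\ell$. Also, when $p\nmid2m$, we can avoid the prime $2$, or any finite set of odd primes, but we have not shown that both can be done together.

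As in~\cite{KO}, the count in Theorem~\ref{t:main} comes from forcing a prescribed prime to ramify. Let $Q\in\F_q[T]$ be monic and irreducible of degree $d$, and consider
\begin{equation}\label{e:F}
F=Q\,Y^m+b_2Y^{m-2}+b_3Y^{m-3}+\cdots+b_m,\qquad b_i\in\F_q[T],\ \deg b_i<d.
\end{equation}
The absence of a term in $Y^{m-1}$ makes $Q$ ramify in the field defined by $F$, while the genus is at most $(m-1)(d-1)$. For $\ell\ne p$ we evaluate a sum of multiples of the class numbers of such fields. This uses a class number relation for $m\times m$ matrices, which we deduce from a fixed point property of successive minima. For $\ell=p$ we apply a Chevalley--Warning argument to the Cartier operator.

Section 2 contains the fixed point property, and Section 3 the class number relation. The theorems are proved in Section 4 and the corollaries in Section 5. Quadratic extensions in characteristic $2$ need a separate computation, which is given in the Appendix.

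\section{Preliminaries}

Put $A=\F_q[T]$ and $k=\F_q(T)$, and fix $m\ge2$. A \emph{lattice} in $k^t$ is a free $A$-submodule $\Lambda$ of rank $t$. Its degree $\deg\Lambda$ is the degree of the determinant of a basis. We write $\e_1,\e_2,\dots$ for the standard basis vectors, identify $k^i$ with the span of the first $i$ of them, and set $\Lambda_i=\Lambda\cap k^i$.

For $x\in\R^t$ and $v\in k^t$, define
\[ \nu_x(v)=\max_i\,(m\deg v_i+x_i). \]
Let $\mu_j(x)$ be the least real number such that $\Lambda$ contains $j$ independent vectors with $\nu_x\le\mu_j(x)$, and put $\mu(x)=(\mu_1(x),\dots,\mu_t(x))$. Inequalities between vectors are meant coordinatewise, and $x+c$ is obtained by adding the real number $c$ to each coordinate. The first lemma is standard reduction theory (see Mahler~\cite{Ma}).

\begin{lemma}\label{l:minima}
Let $\Lambda$ be a lattice in $k^t$.
\begin{enumerate}
\item[(i)] If $x\le x'$, then $\mu(x)\le\mu(x')$. Also $\mu(x+c)=\mu(x)+c$. Hence $\mu$ does not increase distances in the supremum norm.
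\item[(ii)] We have $\sum_j\mu_j(x)=\sum_ix_i+m\deg\Lambda$, and $\mu(x)$ is congruent modulo $m\Z$ to a permutation of $x$.
\item[(iii)] Suppose that the $x_i$ are distinct modulo $m\Z$. Then the $\mu_j(x)$ are the least values of $\nu_x$ on $\Lambda\setminus\{0\}$ in the classes $x_i+m\Z$, and any vectors attaining these values form a basis of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In the situation of (iii), let $w_i\in\Lambda$ attain the least value in $x_i+m\Z$. The value of any nonzero $v\in\Lambda$ can be lowered by subtracting a multiple of some $w_i$, so the $w_i$ form a basis. Since
\[ \nu_x\Bigl(\sum a_iw_i\Bigr)=\max_i\,\bigl(m\deg a_i+\nu_x(w_i)\bigr), \]
their values are the $\mu_j(x)$ in some order. The maximum defining $\nu_x(w_i)$ is attained only at the $i$-th coordinate. So the diagonal term of $\det(w_1,\dots,w_t)$ has strictly larger degree than every other term. This proves (ii) for such $x$, and the general case follows by continuity.
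\end{proof}

Call $\delta\in\Z^m$ \emph{admissible} if $0=\delta_1<\delta_2<\cdots<\delta_m$ and the $\delta_i$ are distinct modulo $m$. The next proposition is the heart of the class number relation. For diagonal lattices it is closely related to the invertibility of the sweep map on lattice paths, proved by Thomas and Williams~\cite{TW}.

\begin{prop}\label{p:fixed}
Let $\Lambda$ be a lattice in $k^m$ whose degree $n$ is prime to $m$. There is at most one admissible $\delta$ with $\mu(\delta)=\delta+n$. Such a $\delta$ exists if and only if
\begin{equation}\label{e:path}
m\deg\Lambda_i\ge in\qquad\text{for }1\le i<m.
\end{equation}
\end{prop}

\begin{proof}
Put $\Phi(x)=\mu(x)-n$. By Lemma~\ref{l:minima}, $\Phi$ preserves inequalities and preserves the sum of the coordinates. If $\Phi(x)=x$, then $x$ is nondecreasing, and the multiset of its residues in $\R/m\Z$ is invariant under adding $n$. As $n$ has order $m$ in this group, $x-x_1$ is admissible. So the fixed points of $\Phi$ are exactly the translates of the vectors $\delta$ in the statement.

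Suppose that $\delta\ne\delta'$ are two admissible fixed points. Choose $c\notin\Z$ strictly between the least and the greatest coordinate of $\delta-\delta'$, and let $z=\max(\delta,\delta'+c)$. Then $\Phi(z)\ge\delta$ and $\Phi(z)\ge\delta'+c$, so $\Phi(z)\ge z$. Comparing sums gives $\Phi(z)=z$. But $z$ has both an integral and a non-integral coordinate, so no translate of it is admissible. This proves uniqueness.

The first $i$ successive minima of $\Lambda$ are at most those of $\Lambda_i$. By Lemma~\ref{l:minima}(ii) for $\Lambda_i$,
\begin{equation}\label{e:partial}
\sum_{j\le i}\Phi(x)_j\le\sum_{j\le i}x_j+m\deg\Lambda_i-in.
\end{equation}
At a fixed point this gives (\ref{e:path}).

Conversely, assume (\ref{e:path}). Choose $a\in A\setminus\{0\}$ with $aA^m\subset\Lambda\subset a^{-1}A^m$, and put $C=m\deg a$. If $x$ is nondecreasing, then $a\e_1,\dots,a\e_i$ have $\nu_x\le x_i+C$, while all vectors of $\Lambda\setminus\Lambda_i$ have $\nu_x\ge x_{i+1}-C$. Therefore (\ref{e:partial}) is an equality whenever $x_{i+1}-x_i>2C$.

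For $0<\theta<1$ the map $\theta\Phi$ is a contraction of $\R^m$, so it has a fixed point $x=x(\theta)$. This vector is nondecreasing and has sum zero. Suppose that $x_{i+1}-x_i>2C$ for some $i$. Then $S=x_1+\cdots+x_i$ is negative, and yet
\[ S/\theta=S+m\deg\Lambda_i-in\ge S, \]
which is impossible. Hence the vectors $x(\theta)$ are bounded. Any limit point of them as $\theta\to1$ is fixed by $\Phi$.
\end{proof}

We also need some facts about the polynomials (\ref{e:F}). Let
\[ J=\{1,\dots,d-1\}\times\{1,\dots,m-1\}. \]

\begin{lemma}\label{l:F}
Let $F$ be as in (\ref{e:F}), with $b_m\ne0$, and let $K=k(y)$ for a root $y$ of $F$. Then $F$ is irreducible, and $Q$ ramifies in $K$. If $K/k$ is separable with constant field $\F_q$, then every holomorphic differential of $K$ is an $\F_q$-linear combination of the independent differentials
\[ \omega_{(a,b)}=T^{a-1}y^{b-1}\frac{dT}{F_Y(T,y)},\qquad (a,b)\in J. \]
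In particular, $g_K\le(m-1)(d-1)$.
\end{lemma}

\begin{proof}
Since $\deg b_i<\deg Q$, every root of $F$ vanishes at all primes above infinity. If $F$ were a product of two polynomials of positive degree in $A[Y]$, one of them would have constant leading coefficient. Its constant term would be an element of $A$ vanishing at infinity, hence zero. This contradicts $b_m\ne0$. As $Q\nmid b_m$, the polynomial $F$ is also irreducible in $\F_q[T,Y]$.

The norm of $y$ is $\pm b_m/Q$, so $y$ has a pole at some prime above $Q$. At this prime, $Q=-b_2y^{-2}-\cdots-b_my^{-m}$ vanishes to order at least $2$. So $Q$ ramifies.

Finally, $F$ defines a curve of bidegree $(d,m)$ in $\mathbb P^1\times\mathbb P^1$. By adjunction, the $\omega_{(a,b)}$ form a basis for the sections of its dualizing sheaf. These sections include the holomorphic differentials of the normalization.
\end{proof}

\section{A Class Number Relation in Arbitrary Degree}

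Fix an integer $n$ prime to $m$, possibly negative, and let $\Gamma=\GL_m(A)$. We say that $f=Y^m+a_1Y^{m-1}+\cdots+a_m\in k[Y]$ has \emph{type $n$} if
\[ m\deg a_i<in\quad(1\le i<m),\qquad \deg(a_m+T^n)<n. \]
A matrix over $k$ has type $n$ if its characteristic polynomial does.

Let $y$ be a root of such an $f$, and let $K=k(y)$. The Newton polygon shows that $[K:k]=m$ and that the infinite prime is totally ramified. So $K$ has constant field $\F_q$, and the integral closure $\OK_K$ of $A$ has unit group $\F_q^\times$ and class number $h_K$. Let $\nu(z)$ be the order of the pole of $z\in K^\times$ at infinity, so that $\nu(T)=m$ and $\nu(y)=n$. Choose a uniformizer of the form $\pi=T^ay^b$, and let $\sgn z$ be the leading coefficient of the expansion of $z$ in powers of $\pi$. Both $T\pi^m$ and $y\pi^n$ are powers of $y^m/T^n$, which takes the value $1$ at infinity. Hence $\sgn T=\sgn y=1$.

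As in the theorem of Latimer and MacDuffee~\cite{LM}, the $\Gamma$-conjugacy classes of matrices with characteristic polynomial $f$ correspond to the $A$-lattices $I\subset K$, taken up to multiplication by $K^\times$. The class attached to $I$ consists of the matrices of multiplication by $y$ in the bases of $I$.

We sort these classes by the pole orders that occur in $I$. This device is familiar from cell decompositions of compactified Jacobians (see Piontkowski~\cite{Pi} and Gorsky and Mazin~\cite{GM}). Let $\delta$ be admissible. For nonzero $v\in k^m$, the maximum defining $\nu_\delta(v)$ is attained at a single index $i$. Let $\sgn_\delta v$ be the leading coefficient of this $v_i$. Call an $m\times m$ matrix $\gamma$ over $k$ \emph{$\delta$-reduced} if
\[ \nu_\delta(\gamma\e_j)=\delta_j+n\quad\text{and}\quad\sgn_\delta(\gamma\e_j)=1\qquad(1\le j\le m). \]
Such a matrix adds $n$ to $\nu_\delta$ and preserves $\sgn_\delta$ on all nonzero vectors. Put
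\[ \rho_\delta=\prod_{j=1}^m\#\{v\in A^m:\nu_\delta(v)<\delta_j\}. \]

\begin{lemma}\label{l:reduced}
Every $\delta$-reduced matrix has type $n$. Every $\Gamma$-conjugacy class of type $n$ contains $\delta$-reduced matrices for exactly one admissible $\delta$, and it contains exactly $\rho_\delta$ of them.
\end{lemma}

\begin{proof}
Let $\gamma$ be $\delta$-reduced, with characteristic polynomial $Y^m+a_1Y^{m-1}+\cdots+a_m$, and let $\tau^m=T$. The matrix with entries $\tau^{\delta_i-\delta_j-n}\gamma_{ij}$ is conjugate to $\tau^{-n}\gamma$. It has an expansion $P+\tau^{-1}P_1+\cdots$ with constant matrices as coefficients, where $P\e_j=\e_i$ if $\delta_i\equiv\delta_j+n\pmod m$. Thus
\begin{equation}\label{e:expand}
Z^m+\sum_{i=1}^m\tau^{-in}a_iZ^{m-i}=\det(Z-P-\tau^{-1}P_1-\cdots).
\end{equation}
Since $P$ is the matrix of an $m$-cycle, the right side is congruent to $Z^m-1$ modulo $\tau^{-1}$. So $\gamma$ has type $n$.

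Now take a class of type $n$, represented by $I\subset K$. Two bases of $I$ give the same matrix exactly when they differ by a factor $z\in K^\times$ with $zI=I$, that is, by an element of $\F_q^\times$. Scale $I$ so that the least value of $\nu$ on $I\setminus\{0\}$ is $0$. Let $\delta$ list, in increasing order, the least values of $\nu$ in the residue classes modulo $m$. As in Lemma~\ref{l:minima}, any $w_1,\dots,w_m\in I$ with $\nu(w_j)=\delta_j$ and $\sgn w_j=1$ form a basis. In the coordinates of such a basis, $\nu$ and $\sgn$ become $\nu_\delta$ and $\sgn_\delta$. So there are $\rho_\delta$ such bases, and they give $\rho_\delta$ distinct $\delta$-reduced matrices.

Conversely, suppose that the matrix of $y$ in a basis $w_1,\dots,w_m$ of $I$ is $\delta'$-reduced. Use this basis to identify $K$ with $k^m$. Any $z\in K^\times$ is a $k$-linear combination of $1,y,\dots,y^{m-1}$, whose nonzero terms have distinct values of $\nu$. It follows that $\nu_{\delta'}(zw_1)=\nu(z)$ and $\sgn_{\delta'}(zw_1)=\sgn z$. Taking $z=w_j/w_1$ gives
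\[ \nu(w_j)=\nu(w_1)+\delta'_j,\qquad\sgn w_j=\sgn w_1. \]
The $\nu(w_j)$ are thus distinct modulo $m$, so they are the least values of $\nu$ on $I\setminus\{0\}$ in their classes. Hence $\delta'=\delta$, and up to a factor in $\F_q^\times$ the basis is one of those already counted.
\end{proof}

Let $\LL$ be a finite $\Gamma$-stable set of lattices of degree $n$ in $k^m$. For $f$ of type $n$, let $H_\LL(f)$ be the number of $\Gamma$-conjugacy classes of matrices $\gamma$ with characteristic polynomial $f$ and $\gamma A^m\in\LL$.

\begin{thm}\label{t:relation}
We have
\[ \sum_{f\text{ of type }n}H_\LL(f)=\#\{\Lambda\in\LL:\ m\deg\Lambda_i\ge in\text{ for }1\le i<m\}. \]
\end{thm}

\begin{proof}
By Lemma~\ref{l:reduced}, the left side equals
\[ \sum_{\Lambda\in\LL}\ \sum_\delta\rho_\delta^{-1}\,\#\{\gamma:\gamma\text{ is $\delta$-reduced and }\gamma A^m=\Lambda\}. \]
The columns of such a $\gamma$ form a basis of $\Lambda$ whose values $\delta_j+n$ are distinct modulo $m$. So $\gamma$ can exist only if the successive minima of $\Lambda$ satisfy $\mu(\delta)=\delta+n$. In that case, Lemma~\ref{l:minima}(iii) shows that there are exactly $\rho_\delta$ choices of columns. Now apply Proposition~\ref{p:fixed}.
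\end{proof}

For $m=2$ and integral matrices, this is an analogue of the Kronecker--Hurwitz relation of the kind proved by Yu~\cite{Yu}. The next lemma connects it with indivisibility.

\begin{lemma}\label{l:divides}
If $f$ is separable of type $n$ and $K=k[Y]/(f)$, then $h_K$ divides $H_\LL(f)$.
\end{lemma}

\begin{proof}
Whether the class of $I\subset K$ is counted by $H_\LL(f)$ depends only on the elementary divisors of $yI$ relative to $I$. The finite ideles of $K$ act on the lattices $I$, by multiplication in each completion, and this action preserves those elementary divisors. The map $I\mapsto I\OK_K$ from the classes being counted to the ideal class group of $\OK_K$ commutes with the action. Since the ideles act transitively on the ideal class group, all $h_K$ fibers of this map have the same size.
\end{proof}

\section{Proofs of Main Results}

We first show that many primes of $A$ ramify in some field of small genus with class number prime to $\ell$.

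\begin{prop}\label{p:ell}
Let $\ell\ne p$, and exclude the case $m=p=2$. Among any $m$ consecutive positive integers there is a $d$ with the following property. Every monic prime $Q$ of degree $d$ ramifies in a function field $K$ of degree $m$ with $g_K\le(m-1)(d-1)$ and $\ell\nmid h_K$.
\end{prop}

\begin{proof}
Let $\sigma_j$ be the number of sublattices of $A^m$ of degree $j$. Counting Hermite normal forms gives
\[ \sum_{j\ge0}\sigma_jz^j=\prod_{i=1}^m(1-q^iz)^{-1}. \]
So the $\sigma_j$ satisfy a linear recurrence of order $m$, which can be run backwards modulo $\ell$ because $\ell\nmid q$. Since $\sigma_0=1$, no $m$ consecutive terms are divisible by $\ell$. Choose $d$ with $\ell\nmid\sigma_{d-1}$, and let $Q$ be a monic prime of degree $d$.

Let $\mathcal E$ be the set of lattices $E\supset A^m$ with $E/A^m\cong A/Q$. These correspond to the lines in $(A/Q)^m$. Take $n=-1$, and let $\LL$ be the set of lattices $\Lambda$ of degree $-1$ contained in some $E\in\mathcal E$. Such a $\Lambda$ is not contained in $A^m$, so $E=A^m+\Lambda$ is determined by it. Also $\dim_{\F_q}E/\Lambda=d-1$.

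Condition (\ref{e:path}) now says that $\deg\Lambda_i\ge0$ for $i<m$. It holds if $E_{m-1}=A^{m-1}$. Otherwise $\deg E_{m-1}=-d$, so $\deg\Lambda_{m-1}\le-d+(d-1)$ and the condition fails. There are $q^{(m-1)d}$ lattices $E$ of the first kind. Theorem~\ref{t:relation} therefore gives
\begin{equation}\label{e:total}
\sum_fH_\LL(f)=q^{(m-1)d}\sigma_{d-1}.
\end{equation}
If $\gamma A^m\subset E$, then $Y-\gamma$ maps $A[Y]^m$ into $E\otimes_AA[Y]$, so its determinant lies in $Q^{-1}A[Y]$. Hence every $f$ that contributes to (\ref{e:total}) satisfies
\[ Qf=QY^m+b_1Y^{m-1}+\cdots+b_m,\qquad b_i\in A,\quad\deg b_i<d,\quad b_m\ne0. \]

Next we restrict the sum to $b_1=0$. By Lemma~\ref{l:reduced}, we may count reduced matrices with weights $\rho_\delta^{-1}$ in place of classes. Fix $\delta$ and $E$, and suppose that the set $\mathcal M$ of $\delta$-reduced matrices with columns in $E$ is nonempty. It is a finite affine space over $\F_q$: we may add to the $j$-th column any $w\in E$ with $\nu_\delta(w)\le\delta_j-2$. The coefficient $b_1=-Q\Tr\gamma$ is an affine function on $\mathcal M$.

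Write $E=A^m+Av/Q$ with $v\in A^m$, and let $j$ be the last index with $Q\nmid v_j$. For every $b\in A$ with $\deg b<d$, the lattice $E$ contains a vector
\[ w=Q^{-1}(w_1,\dots,w_{j-1},b,0,\dots,0),\qquad w_i\in A,\ \deg w_i<d. \]
It satisfies $\nu_\delta(w)\le\delta_j-m$, and adding it to the $j$-th column changes $b_1$ by $-b$. So $b_1$ takes each of its $q^d$ possible values equally often on $\mathcal M$.

If $m=2$, then $p$ is odd and every $f$ is separable. If $m\ge3$, we impose one more condition to ensure separability. Let $\kappa$ be the coefficient of $T^{d-1}$ in $b_{m-1}$. The adjugate of $Z-P$ is $\sum_{i=0}^{m-1}Z^iP^{-1-i}$. Comparing coefficients of $\tau^{-1}Z$ in (\ref{e:expand}) therefore gives $\kappa=-\Tr(P^{-2}P_1)$. In other words, $-\kappa$ is the sum over $j$ of the coefficient, in the expansion of $\gamma\e_j$ at infinity, of the monomial $T^a\e_i$ with $ma+\delta_i=\delta_j-2$.

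So $\kappa$ is also an affine function on $\mathcal M$. It is unchanged by the vectors $w$ above, because $m\ge3$. On the other hand, every integer greater than $\delta_m-m$ has the form $ma+\delta_i$ with $a\ge0$. This applies to $\delta_m-2$, so we can change $\kappa$ arbitrarily by adding a vector of $A^m$ to the last column. Thus $(b_1,\kappa)$ takes each of its $q^{d+1}$ possible values equally often on $\mathcal M$.

Now sum $H_\LL(f)$ over those $f$ with $b_1=0$ and, if $m\ge3$, with $\kappa=1$. By (\ref{e:total}), the result is $\sigma_{d-1}$ times a power of $q$, and so is prime to $\ell$. Hence $\ell\nmid H_\LL(f)$ for one of these $f$. This $f$ is irreducible and separable, and $K=k[Y]/(f)$ has constant field $\F_q$. Lemma~\ref{l:divides} gives $\ell\nmid h_K$, and Lemma~\ref{l:F}, applied to $F=Qf$, gives the remaining assertions.
\end{proof}

For $\ell=p$ the sum (\ref{e:total}) gives no information, so we argue differently.

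\begin{prop}\label{p:p}
Suppose that $p\nmid m$ or $m=p$, and let $d\ge2$ be prime to $m$. Then every monic prime $Q$ of degree $d$ ramifies in a function field $K$ of degree $m$ with $g_K\le(m-1)(d-1)$ and $p\nmid h_K$.
\end{prop}

\begin{proof}
First let $p\nmid m$. Consider the polynomials
\[ F=QY^m+\sum_{i=2}^m\sum_{a=1}^{d-1}c_{ia}T^aY^{m-i},\qquad c_{ia}\in\F_q, \]
which are of the form (\ref{e:F}). We call $(a,b)$ the exponent of $T^aY^b$. For $u,v\in J$, let $B_{uv}$ be the coefficient in $F^{q-1}$ of the monomial with exponent $qu-v$. Put $D(c)=\det(1-B)$, where $B=(B_{uv})$. This is a polynomial in the $c_{ia}$.

Give $c_{ia}$ the weight $i$, and put $i(u)=m-b$ for $u=(a,b)$. The coefficient of $Y^j$ in $F^{q-1}$ is homogeneous of weight $(q-1)m-j$. So $B_{uv}$ has weight $q\,i(u)-i(v)$, and every principal minor of $B$ has weight at most
\[ (q-1)\sum_{u\in J}i(u)=(q-1)(d-1)\sum_{i=1}^{m-1}i<(q-1)(d-1)\sum_{i=2}^mi. \]
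The right side is the weight of $\prod c_{ia}^{q-1}$. Hence in each monomial of $D$ some variable has exponent less than $q-1$, and therefore $\sum_cD(c)=0$ in $\F_q$. When $c=0$, the entry $B_{uv}$ vanishes unless $i(v)=q\,i(u)$, so $B$ is nilpotent and $D(0)=1$. It follows that $D(c)\ne0$ for some $c\ne0$. Fix such a $c$.

We claim that $b_m\ne0$. Order $\Z^2$ lexicographically, comparing second coordinates first, and let $w$ be the least exponent occurring in $F$. If $b_m=0$, then $w\in J$, because $c\ne0$. Now $B_{uv}\ne0$ implies $qu-v\ge(q-1)w$, that is, $q(u-w)\ge v-w$. So $B$ preserves the span of the basis vectors indexed by $v\ge w$, and also the span of those indexed by $v>w$. On the quotient it acts by $B_{ww}$. This is the $(q-1)$-st power of a nonzero coefficient of $F$, so it equals $1$. Thus $D(c)=0$, a contradiction.

By Lemma~\ref{l:F}, $F$ defines an extension $K=k(y)$ of degree $m$ in which $Q$ ramifies. It is separable, since $p\nmid m$. Its constant field is $\F_q$, since $[K:\F_q(T)]=m$ and $[K:\F_q(y)]=d$ are coprime. So the genus bound holds as well.

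Let $\mathcal C$ be the Cartier operator of $K$. By the formula of St\"ohr and Voloch~\cite{SV}, for every polynomial $G(T,Y)$ we have
\[ \mathcal C\left(G\,\frac{dT}{F_Y}\right)=\left(\frac{\partial^{2p-2}(F^{p-1}G)}{\partial T^{p-1}\partial Y^{p-1}}\right)^{1/p}\frac{dT}{F_Y} \]
on the curve $F=0$. Write $q=p^\alpha$. Iterating the formula shows that the $\F_q$-linear map $\mathcal C^\alpha$ sends $\omega_v$ to $\sum_uB_{uv}\omega_u$. Suppose that $p\mid h_K$. Then there is a $z\in K^\times$, not a $p$-th power, whose divisor is divisible by $p$. The differential $dz/z$ is nonzero, holomorphic, and fixed by $\mathcal C$. By Lemma~\ref{l:F} it gives an eigenvector of $B$ with eigenvalue $1$, contrary to $D(c)\ne0$.

Now let $m=p$, and define $K$ by $y^p-y=1/Q$. This extension is cyclic, is ramified only at $Q$, and has genus $(p-1)(d-1)$. That $p\nmid h_K$ is a case of Ichimura's lemma \cite[Section 3]{DLMPPR}, and here is a direct argument. If $p\mid h_K$, the Galois group fixes a divisor class of order $p$. By Hilbert's Theorem 90, and because $\F_q^\times$ has order prime to $p$, this class contains an invariant divisor. Such a divisor is the sum of $a\mathfrak Q$, where $\mathfrak Q$ lies over $Q$, and a divisor coming from $k$. Its degree is zero, so $p\mid ad$, and hence $p\mid a$. The whole divisor therefore comes from $k$ and is principal, a contradiction.
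\end{proof}

We will use the following remark twice. A function field of degree $r$ over $\F_q(T)$ is also a function field of degree $rj$ over $\F_q(\varphi(T))$, for any polynomial $\varphi$ of degree $j$ with nonzero derivative. Its genus and class number do not depend on the choice of rational subfield.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the remark, we may assume that $m=r$. All implied constants below depend only on $q$ and $r$. Let $g$ be large. We apply Proposition~\ref{p:p} if $\ell=p$, Proposition~\ref{p:two} of the Appendix if $\ell\ne p$ and $r=p=2$, and Proposition~\ref{p:ell} otherwise. In each case there is an integer $d$ with
\[ \frac g{r-1}-r<d\le\frac g{r-1} \]
for which $\gg q^d/d$ primes of degree $d$ each ramify in some function field $K$ of degree $r$ with $g_K\le(r-1)d\le g$ and $\ell\nmid h_K$.

The different of such an extension has degree $2g_K-2+2r\le4(r-1)d$. So at most $4(r-1)$ primes of degree $d$ ramify in it. We therefore obtain $\gg q^d/d\gg q^{g/(r-1)}/g$ extensions that are not isomorphic over $k$.

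It remains to check that each field $K$ accounts for $O(1)$ of these extensions. Having degree $r$ over $k$, it has $O(1)$ primes of degree at most $r$, and so $O(1)$ effective divisors of degree $r$. Each of these is the pole divisor of at most $q^{r+1}$ functions. So there are $O(1)$ elements $T'\in K$ with $[K:\F_q(T')]=r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Since $e$ is even, $s$ is $q^e+1$ or $(q^e+1)/2$. Modulo any prime factor of $s$, the order of $q$ is exactly $2e$. So every such prime exceeds $m$, and $s$ is prime to $pm(m-1)$. Moreover, $\F_{q^i}^\times$ has $s-1$ nontrivial characters $\chi$ with $\chi^s=1$ if $2e\mid i$, and none otherwise.

For such a $\chi$, and a nontrivial additive character $\psi$ of $\F_p$, put $G_i(\chi,\psi)=\sum_{t\in\F_{q^i}^\times}\chi(t)\psi(\Tr t)$. First take $i=2e$. Then $\chi$ is trivial on $\F_{q^e}^\times$, which consists of $(q^e+1)$-st powers. The sum of $\psi\circ\Tr$ over a coset of $\F_{q^e}^\times$ is $-1$, except for the coset of elements with trace zero over $\F_{q^e}$, where it is $q^e-1$. On that coset $\chi=1$, because the squares of its elements lie in $\F_{q^e}$ and $\chi$ has odd order. Hence $G_{2e}(\chi,\psi)=q^e$. The Hasse--Davenport relation \cite[Chapter 11]{IR} then gives
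\begin{equation}\label{e:gauss}
G_{2ej}(\chi,\psi)=-(-q^e)^j.
\end{equation}
Let $N_i$ be the number of $\F_{q^i}$-points on the smooth model of $K$. The numerator of the zeta function is $L(u)=\exp\sum_{i\ge1}(N_i-q^i-1)u^i/i$. It has degree $2g_K$, and $L(1)=h_K$.

(i) The extension $K/\F_q(y)$ has degree $s$ and is totally ramified at $0$, $1$, and $\infty$. So the defining equation is absolutely irreducible, and $[K:k]=m$. The extension $K/k$ is separable, since $p$ cannot divide both $m$ and $m-1$. Counting points over each value of $y$ gives
\[ N_i-q^i-1=\sum_{\chi\ne1,\ \chi^s=1}\ \sum_{y\ne0,1}\chi^{m-1}(y)\chi(1-y). \]
The characters $\chi^{m-1}$ and $\chi^m$ are nontrivial, so the inner Jacobi sum equals $G_i(\chi^{m-1},\psi)G_i(\chi,\psi)/G_i(\chi^m,\psi)$. By (\ref{e:gauss}),
\[ L(u)=(1+q^eu^{2e})^{(s-1)/2e}. \]

(ii) Since $p\nmid s$, the extension $K/k$ is cyclic of degree $p$ and totally ramified at infinity. The trace of $\beta$ from $\F_{q^i}$ to $\F_p$ is $i$, so
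\[ N_i-q^i-1=\sum_{\psi\ne1}\psi(i)\sum_{\chi\ne1,\ \chi^s=1}G_i(\chi,\psi). \]
By (\ref{e:gauss}),
\[ L(u)=\prod_{\psi\ne1}\bigl(1+\psi(2e)q^eu^{2e}\bigr)^{(s-1)/2e}. \]
As $p$ is odd, $\psi(2e)$ runs through the primitive $p$-th roots of unity $\zeta$, and $\prod_\zeta(1+\zeta q^e)=(q^{pe}+1)/(q^e+1)$.
\end{proof}

\section{Corollaries}

Both corollaries follow from Theorem~\ref{t:explicit} by letting $e$ grow.

\begin{proof}[Proof of Corollary~\ref{c:N}]
Let $e\ge\max(m,N)$ be a power of $2$. If an odd prime divides $q^{te}+1$ with $t$ odd, then $q^t$ has order $2e$ modulo that prime, so the prime exceeds $N$. Thus no odd prime factor of $N$ divides either class number in Theorem~\ref{t:explicit}.

If $N$ is odd, or if $p=2$, the field in (i) therefore has $(h_K,N)=1$. In the remaining case $p$ is odd and divides $m$. The field in (ii) then has odd class number, since $(q^{pe}+1)/(q^e+1)$ is a sum of $p$ odd terms. By the remark preceding the proof of Theorem~\ref{t:main}, we may regard it as a function field of degree $m$. In both cases the genus tends to infinity with $e$, so we obtain infinitely many fields.
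\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Sm}]
Here $p$ and $N$ are odd, and we use the fields in (i). Work over $\overline{\F}_q$. The ramification indices over $T=0$ are $m-1$ and $1$, and they are prime to $p$. So the Galois group contains an $(m-1)$-cycle and is doubly transitive. The polynomial $y^{m-1}(1-y)$ has exactly one nonzero critical point, namely $(m-1)/m$. This critical point is simple, and its critical value is nonzero. Over a point where $T^s$ takes this value, the inertia group is generated by a transposition. A doubly transitive subgroup of $S_m$ containing a transposition is all of $S_m$.
\end{proof}

\section{Appendix}

When $m=p=2$, the polynomials (\ref{e:F}) are inseparable. We use integral matrices of trace $Q$ instead, and subtract the contribution of the fields in which $Q$ is unramified. For a monic prime $Q$, let $t(Q)\in\{0,1\}$ be the trace of $T$ from $A/Q$ to $\F_2$. Half of the elements of $\F_{q^d}$ have a given trace, and at most $2q^{d/2}$ of them have degree less than $d$ over $\F_q$. So each value of $t$ is taken by at least $(q^d/2-2q^{d/2})/d$ primes of degree $d$.

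\begin{prop}\label{p:two}
Let $p=2$, let $\ell$ be odd, and let $d\ge2$ be even. There is a $t\in\{0,1\}$ such that every monic prime $Q$ of degree $d$ with $t(Q)=t$ ramifies in a quadratic function field $K$ with $g_K\le d$ and $\ell\nmid h_K$.
\end{prop}

\begin{proof}
Take $m=2$ and $n=2d+1$, and let $\LL$ consist of all sublattices of $A^2$ of degree $n$. For $0\le j\le n$, exactly $q^{n+j}$ of them have $\deg\Lambda_1=j$. Condition (\ref{e:path}) says that $j\ge d+1$. By Theorem~\ref{t:relation},
\[ \sum_fH_\LL(f)=q^{3d+2}(1+q+\cdots+q^d). \]
The trace of an integral matrix of type $n$ is a polynomial of degree at most $d$. Adding any such polynomial to the upper left entry of a $\delta$-reduced matrix leaves it $\delta$-reduced. So by Lemma~\ref{l:reduced} the traces are equally distributed, and
\begin{equation}\label{e:two}
\sum_aH_\LL(Y^2+QY+a)=q^{2d+1}(1+q+\cdots+q^d),
\end{equation}
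where $a$ runs through the monic polynomials of degree $2d+1$. Each field $K=k(y)$ occurring here is separable over $k$. Its genus is at most $d$, because $2$ and $2d+1$ are pole orders at infinity of elements of $\OK_K$.

The ring $A[y]$ has discriminant $Q^2$. So $Q$ is unramified in $K$ exactly when $\OK_K=A[z]$ with $z=(y+b)/Q$ for some $b\in A$ with $\deg b<d$. This happens exactly when
\[ a=Q^2(T+c)+b^2+Qb \]
for some such $b$ and some $c\in\F_q$, and then $z^2+z=T+c$. The pairs $(b,c)$ give $q^{d+1}$ distinct polynomials $a$.

For each of these, $\OK_K=\F_q[z]$ is a principal ideal domain, and $A[y]=A+Q\OK_K$. Every class of lattices $I$ with $yI\subset I$ has a unique member with $I\OK_K=\OK_K$, and this member contains $Q\OK_K$. So the classes correspond to the $(A/Q)$-subspaces of $\OK_K/Q\OK_K$ that lie in no proper ideal. There are $q^d$ of these if $Q$ splits, and $q^d+2$ if $Q$ is inert. Since $d$ is even, $c$ has trace zero from $A/Q$ to $\F_2$, so $Q$ splits exactly when $t(Q)=0$.

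Subtracting $q^{d+1}(q^d+2t(Q))$ from (\ref{e:two}), we find that the terms in which $Q$ ramifies add up to
\[ q^{d+1}\bigl(q^{d+1}+q^{d+2}+\cdots+q^{2d}-2t(Q)\bigr). \]
As $\ell$ is odd, this is prime to $\ell$ for at least one value of $t(Q)$. Lemma~\ref{l:divides} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{By} D. Byeon, \emph{Indivisibility of class numbers of imaginary quadratic function fields}, Acta Arith. 132 (2008), 373--376.

\bibitem{DW} B. Datskovsky and D. J. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. 386 (1988), 116--138.

\bibitem{DLMPPR} M. Daub, J. Lang, M. Merling, A. M. Pacelli, N. Pitiwan, and M. Rosen, \emph{Function fields with class number indivisible by a prime $\ell$}, Acta Arith. 150 (2011), 339--359. Numbering as in arXiv:0906.3728.

\bibitem{EVW} J. S. Ellenberg, A. Venkatesh, and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016), 729--786.

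\bibitem{GM} E. Gorsky and M. Mazin, \emph{Compactified Jacobians and $q,t$-Catalan numbers, II}, J. Algebraic Combin. 39 (2014), 153--186.

\bibitem{Ha} P. Hartung, \emph{Proof of the existence of infinitely many imaginary quadratic fields whose class number is not divisible by 3}, J. Number Theory 6 (1974), 276--278.

\bibitem{Ich} H. Ichimura, \emph{Quadratic function fields whose class numbers are not divisible by three}, Acta Arith. 91 (1999), 181--190.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Springer, 1990.

\bibitem{Kim} H. J. Kim, \emph{Cohen--Lenstra heuristics and vanishing of zeta functions for superelliptic curves over finite fields}, arXiv:2610.16112.

\bibitem{KO} W. Kohnen and K. Ono, \emph{Indivisibility of class numbers of imaginary quadratic fields and orders of Tate--Shafarevich groups of elliptic curves with complex multiplication}, Invent. Math. 135 (1999), 387--398.

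\bibitem{LaLe} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, preprint, 2025.

\bibitem{LM} C. G. Latimer and C. C. MacDuffee, \emph{A correspondence between classes of ideals and classes of matrices}, Ann. of Math. 34 (1933), 313--316.

\bibitem{LeeLee} J. Lee and Y. Lee, \emph{Indivisibility of class numbers of real quadratic function fields}, J. Pure Appl. Algebra 220 (2016), 2828--2835.

\bibitem{Ma} K. Mahler, \emph{An analogue to Minkowski's geometry of numbers in a field of series}, Ann. of Math. 42 (1941), 488--522.

\bibitem{PR} A. M. Pacelli and M. Rosen, \emph{Indivisibility of class numbers of global function fields}, Acta Arith. 138 (2009), 269--287.

\bibitem{Pi} J. Piontkowski, \emph{Topology of the compactified Jacobians of singular curves}, Math. Z. 255 (2007), 195--226.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J. Reine Angew. Math. 377 (1987), 49--64.

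\bibitem{TS} J. Tate and I. R. Shafarevich, \emph{The rank of elliptic curves}, Dokl. Akad. Nauk SSSR 175 (1967), 770--773.

\bibitem{TW} H. Thomas and N. Williams, \emph{Sweeping up zeta}, Selecta Math. 24 (2018), 2003--2034.

\bibitem{We} A. Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. 55 (1949), 497--508.

\bibitem{YL} J. Yoo and Y. Lee, \emph{Indivisibility of divisor class numbers of Kummer extensions over the rational function field}, J. Number Theory 192 (2018), 270--292.

\bibitem{Yu} J.-K. Yu, \emph{A class number relation over function fields}, J. Number Theory 54 (1995), 318--340.

\end{thebibliography}

\end{document}
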